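\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\tm}{T_{max}}
\newcommand{\vp}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\allowdisplaybreaks

\begin{document}
\title{An elementary proof of large-data regularity in one-dimensional
thermoviscoelasticity with temperature-dependent viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For the Kelvin--Voigt system
\[
 \left\{\begin{array}{l}
 u_{tt}=\big(\gamma(\Theta)u_{xt}\big)_x+au_{xx}-\big(f(\Theta)\big)_x,\\[1mm]
 \Theta_t=\Theta_{xx}+\gamma(\Theta)u_{xt}^2-f(\Theta)u_{xt}
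 \end{array}\right.
\]
in a bounded interval, Winkler used maximal $L^4$ regularity to construct global
classical solutions for large data, assuming that $\gamma_0\le\gamma\le\gamma_0+\delta$
with a small $\delta=\delta(\gamma_0)>0$, that $f(0)=0$, and that $f(\xi)=O(\xi^\alpha)$
at infinity for some $\alpha<\frac32$.
We give a short proof of this theorem. Its global part consists of one time-weighted
$L^2$ inequality, checked on each Fourier mode, and Duhamel's formula.
The argument allows $\delta=\gamma_0$ and $f(\xi)=o(\xi^{3/2})$, bounds the temperature
uniformly in time, and also yields unique global strong solutions for rougher data.\\[5pt]
{\bf Key words:} thermoviscoelasticity; temperature-dependent viscosity; global classical
solution; time-weighted estimate\\
{\bf MSC 2020:} 74H20 (primary); 74F05, 35B45, 35B65 (secondary)
\end{abstract}

\section{Introduction}\label{intro}
We study the system
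\begin{equation}\label{sys}
 \left\{\begin{array}{l}
 u_{tt}=\big(\gamma(\Theta)u_{xt}\big)_x+au_{xx}-\big(f(\Theta)\big)_x,\\[1mm]
 \Theta_t=\Theta_{xx}+\gamma(\Theta)u_{xt}^2-f(\Theta)u_{xt}
 \end{array}\right.
\end{equation}
for the displacement $u$ and the temperature $\Theta$ of a heat-conducting
Kelvin--Voigt rod with viscosity $\gamma(\Theta)$, stiffness $a$ and thermal stress
$f(\Theta)$.

When the viscosity is independent of the temperature, the large-data theory of such
one-dimensional models goes back to \cite{dafermos} and \cite{dafermos_hsiao}; see also
\cite{racke_zheng}. When both viscosity and stiffness vary with $\Theta$, local and
small-data solutions are available (\cite{win_rough}, \cite{claes_win}), and so are global
large-data solutions for $f\equiv0$ under a structural condition on $\gamma$
(\cite{meyer_win}). Rapidly growing coefficients can, however, make the temperature blow
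up (\cite{win_hot}).

For constant $a>0$, the problem
\begin{equation}\label{P}
 \left\{\begin{array}{ll}
 u_{tt}=\big(\gamma(\Theta)u_{xt}\big)_x+au_{xx}-\big(f(\Theta)\big)_x,
   \qquad & x\in\Om,\ t>0,\\[1mm]
 \Theta_t=\Theta_{xx}+\gamma(\Theta)u_{xt}^2-f(\Theta)u_{xt}, & x\in\Om,\ t>0,\\[1mm]
 u=0,\quad\Theta_x=0, & x\in\pO,\ t>0,\\[1mm]
 (u,u_t,\Theta)(x,0)=(u_0,u_{0t},\Theta_0)(x), & x\in\Om,
 \end{array}\right.
\end{equation}
in $\Om=(0,L)$ has global weak solutions if $\gamma$ lies between two positive constants
and $f$ grows suitably slowly (\cite{win_weak}). In \cite[Theorem 1.1]{win}, Winkler proved
that it has unique global classical solutions if $\gamma_0\le\gamma\le\gamma_0+\delta$ with
some small $\delta=\delta(\gamma_0)>0$, and if $|f(\xi)|\le K_f(\xi+1)^\alpha$ with
$\alpha<\frac32$. That proof applies maximal $L^4$ regularity to an exponentially damped
primitive of $u_t$, couples the outcome to a differential inequality for
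$\io(\Theta+1)^q$, and then derives a $W^{1,2}$ bound for $\Theta$ on bounded time
intervals. Later, Meyer \cite{meyer} treated a variant with Neumann conditions for $u$ by
Moser iteration and parabolic H\"older estimates. There the oscillation of $\gamma$ may be
large, but $\gamma$ has to be concave, $f'$ bounded and $\alpha<\frac56$.

\medskip\noindent
{\bf Main results.}\quad
Our purpose is to give a simpler proof of Winkler's theorem. Write $v=u_t$ and
$\|\cdot\|_p=\|\cdot\|_{L^p(\Om)}$. By Duhamel's formula on a time window $(\tau-h,\tau)$,
the contribution of viscous heating to $\|\Theta_x(\tau)\|_2$ is at most a multiple of
\begin{equation}\label{I}
 \int_{\tau-h}^\tau(\tau-t)^{-\frac34}\|v_x(t)\|_2^2\,dt.
\end{equation}
We estimate this quantity as it stands, without passing to a higher power of $v_x$. Since
it is quadratic, Parseval's identity reduces the task to a scalar linear ODE
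(Section~\ref{s3}). Together with conservation of energy this gives
\[
 \|\Theta_x(\tau)\|_2\le C\big(h^{-\frac34}+h^{\frac14}B\big),
 \qquad B=1+\sup_t\|f(\Theta)\|_2^2 .
\]
Choosing $h$ of order $1/B$ leads to $\io\Theta^3\le CB$, which bounds $B$ as soon as $f^2$
is subcubic (Section~\ref{s4}). The result is as follows; H\"older continuity on
$\bom\times[0,\infty)$ is understood, as usual, on bounded time intervals.

\begin{theo}\label{main}
Let $\Om=(0,L)$ with $L>0$, let $a>0$ and $\gamma_0>0$, and let
$\gamma,f\in C^2([0,\infty))$ satisfy
\begin{equation}\label{hyp}
 \gamma_0\le\gamma\le2\gamma_0\quad\mbox{on }[0,\infty),\qquad f(0)=0
 \qquad\mbox{and}\qquad\lim_{\xi\to\infty}\xi^{-\frac32}f(\xi)=0.
\end{equation}
Suppose that
\begin{equation}\label{smooth}
 \left\{\begin{array}{l}
 u_0\in W^{3,2}(\Om)\cap W_0^{1,2}(\Om),\qquad
 u_{0t}\in W^{2,2}(\Om)\cap W_0^{1,2}(\Om),\\[1mm]
 0\le\Theta_0\in W^{2,2}(\Om)\quad\mbox{with }\Theta_{0x}=0\mbox{ on }\pO.
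 \end{array}\right.
\end{equation}
Then \eqref{P} has exactly one classical solution such that $\Theta\ge0$ and
\begin{equation}\label{class}
 u,\ u_t,\ \Theta\in
 \Big(\bigcup_{\beta\in(0,1)}C^{1+\beta,\frac{1+\beta}2}(\bom\times[0,\infty))\Big)
 \cap C^{2,1}(\bom\times(0,\infty)).
\end{equation}
Moreover,
\begin{equation}\label{unif}
 \sup_{t\ge0}\|\Theta(t)\|_{W^{1,2}(\Om)}<\infty.
\end{equation}
\end{theo}

This contains \cite[Theorem 1.1]{win}, with the explicit value $\delta(\gamma_0)=\gamma_0$.
We do not address arbitrarily large ratios $\sup\gamma/\inf\gamma$.
The solution will first be constructed in the following class, which agrees with that of
\cite[Definition 1.2]{win}. Let $Q_T:=\Om\times(0,T)$ and
\[
 X_T:=L^2((0,T);W^{2,2}(\Om))\cap W^{1,2}((0,T);L^2(\Om))\subset C^0([0,T];W^{1,2}(\Om)).
\]

\begin{defi}\label{def}
A \emph{strong solution} of \eqref{P} on $[0,T]$ is a pair $(u,\Theta)$ with
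$u\in W^{1,2}((0,T);W^{2,2}(\Om))$, $u_t\in X_T$ and $0\le\Theta\in X_T$ which satisfies
the initial and boundary conditions, and the differential equations a.e.~in $Q_T$. A strong
solution on $[0,T_*)$ is a pair with these properties for each $T<T_*$; it is \emph{global}
if $T_*=\infty$.
\end{defi}

On the way we therefore recover \cite[Theorem 1.3]{win} as well, with uniqueness and
without the requirement $u_{0t}\in W^{1,4}(\Om)$. No approximation of the data is needed.

\begin{theo}\label{strong}
Let $\Om,a,\gamma$ and $f$ be as in Theorem \ref{main}, and let
\begin{equation}\label{rough}
 u_0\in W^{2,2}(\Om)\cap W_0^{1,2}(\Om),\qquad u_{0t}\in W_0^{1,2}(\Om),\qquad
 0\le\Theta_0\in W^{1,2}(\Om).
\end{equation}
Then \eqref{P} has exactly one global strong solution, and this solution satisfies
\eqref{unif}.
\end{theo}

Sections \ref{s3} and \ref{s4} contain the whole global argument and replace Sections 3--5
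of \cite{win}. Sections \ref{s2}, \ref{s5} and \ref{s6} supply local existence, uniqueness
and classical regularity, for which \cite{win} refers to work on other boundary conditions.
Apart from one-dimensional embedding and interpolation inequalities, we quote only the
$L^2$ theory of the heat equation and, in the last step, the linear Schauder theorem.

Several ideas come from earlier work. From \cite{win} we keep the energy identity, the
treatment of $\gamma(\Theta)$ as a perturbation of a constant, the role of
$\|\Theta\|_{W^{1,2}(\Om)}$ in the extensibility criterion, and the testing procedure in
\eqref{H1}. Lemma \ref{weight} is an explicit special case of time-weighted maximal $L^2$
regularity, which is known in far greater generality (\cite{pruess_simonett},
\cite{auscher_axelsson}; see also the survey \cite{wilke}). Comparing a solution with its
time translates, as in Lemma~\ref{lip}, is a standard device for nonlinear semigroups
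(\cite{brezis}). Our contribution is the observation that \eqref{I}, on windows of a
suitable length, closes the a priori estimate for \eqref{P}.

\section{Preliminaries}\label{s2}
From now on we assume the hypotheses of Theorem \ref{strong}. With $D:=\frac32\gamma_0$ we
have
\begin{equation}\label{D}
 |\gamma-D|\le\frac D3\qquad\mbox{on }[0,\infty).
\end{equation}
We extend $\gamma$ and $f$ to functions in $C^2(\R)$ such that $|\gamma-D|\le\frac D2$ on
$\R$, and write \eqref{sys} as
\begin{equation}\label{Pv}
 \left\{\begin{array}{l}
 v_t=\big(\gamma(\Theta)v_x+au_x-f(\Theta)\big)_x,\\[1mm]
 u_t=v,\\[1mm]
 \Theta_t=\Theta_{xx}+\gamma(\Theta)v_x^2-f(\Theta)v_x,
 \end{array}\right.
\end{equation}
with $v=u=\Theta_x=0$ on $\pO$. Constants $C>0$ may change from line to line and may always
depend on $L,a,\gamma_0,\gamma$ and $f$.

Recall that for $d>0$, $g\in L^2(Q_T)$ and $\vp_0\in W_0^{1,2}(\Om)$ (respectively,
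$\vp_0\in W^{1,2}(\Om)$), the homogeneous Dirichlet (respectively, Neumann) problem for
$\vp_t-d\vp_{xx}=g$, $\vp(0)=\vp_0$, has a unique solution $\vp\in X_T$. It is given by
Duhamel's formula, and squaring the equation shows that
\begin{equation}\label{heat}
 d\|\vp_x(t)\|_2^2+\int_0^t\big(\|\vp_t\|_2^2+d^2\|\vp_{xx}\|_2^2\big)
 =d\|\vp_{0x}\|_2^2+\int_0^t\|g\|_2^2\qquad\mbox{for all }t\in[0,T].
\end{equation}
We set $\|\vp\|_{X_T}:=\max_{[0,T]}\|\vp\|_{W^{1,2}(\Om)}+\|\vp_t\|_{L^2(Q_T)}
+\|\vp_{xx}\|_{L^2(Q_T)}$. The inequality
\begin{equation}\label{agmon}
 \|\psi\|_\infty^2\le C\|\psi\|_2\|\psi\|_{W^{1,2}(\Om)}
\end{equation}
and the Cauchy--Schwarz inequality in time give, with $C$ independent of $T\le1$,
\begin{equation}\label{small}
 \|\vp_x\|_{L^4(Q_T)}\le CT^{\frac18}\|\vp\|_{X_T}
 \qquad\mbox{and}\qquad
 \|\vp-\vp(0)\|_{L^\infty(Q_T)}\le CT^{\frac14}\|\vp\|_{X_T}
\end{equation}
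for all $\vp\in X_T$. These facts suffice for local existence.

\begin{lem}\label{loc}
There are $\tm\in(0,\infty]$ and a strong solution of \eqref{P} on $[0,\tm)$ such that
\begin{equation}\label{ext}
 \tm=\infty\qquad\mbox{or}\qquad\sup_{t<\tm}\|\Theta(t)\|_{W^{1,2}(\Om)}=\infty.
\end{equation}
\end{lem}

\begin{proof}
\emph{Existence.} Let
$M\ge\|u_0\|_{W^{2,2}(\Om)}+\|u_{0t}\|_{W^{1,2}(\Om)}+\|\Theta_0\|_{W^{1,2}(\Om)}$,
$R:=\sqrt DM+1$ and $T\le1$. In this step $C$ may depend on $M$, but not on $T$. Given
$g=(g_1,g_2)$ with $\|g\|:=\|g_1\|_{L^2(Q_T)}+\|g_2\|_{L^2(Q_T)}\le R$, solve
\[
 v_t-Dv_{xx}=g_1,\qquad u_t=v,\qquad\Theta_t-\Theta_{xx}=g_2
\]
with the prescribed initial and boundary values, and put
\[
 \Phi(g):=\Big((\gamma(\Theta)-D)v_{xx}+\gamma'(\Theta)\Theta_xv_x+au_{xx}
 -f'(\Theta)\Theta_x,\ \ \gamma(\Theta)v_x^2-f(\Theta)v_x\Big).
\]
A fixed point of $\Phi$ yields a solution of \eqref{Pv}. By \eqref{heat},
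$\|v\|_{X_T}+\|\Theta\|_{X_T}\le C$ and $D\|v_{xx}\|_{L^2(Q_T)}\le\sqrt DM+R$. Hence
$|\Theta|\le C$ and $\|u_{xx}\|_{L^2(Q_T)}\le CT^{1/2}$, and $P:=1+|v_x|+|\Theta_x|$
satisfies $\|P\|_{L^4(Q_T)}\le CT^{1/8}$ by \eqref{small}. All terms of $\Phi(g)$ without
second derivatives are bounded by $CP^2$, so that
\[
 \|\Phi(g)\|\le\tfrac12(\sqrt DM+R)+CT^{\frac14}=R-\tfrac12+CT^{\frac14}.
\]
Let tildes refer to a second pair $\wt g$ in the same ball, and let hats denote differences,
as in $\wh v=v-\wt v$. Apart from the term $(\gamma(\Theta)-D)\wh v_{xx}$ in the first
component, both components of $\Phi(g)-\Phi(\wt g)$ are bounded pointwise by
\[
 Z:=a|\wh u_{xx}|+C\big(|\wt v_{xx}|+(P+\wt P)^2\big)|\wh\Theta|
 +C(P+\wt P)\big(|\wh v_x|+|\wh\Theta_x|\big).
\]
The differences vanish at $t=0$. Thus \eqref{heat} gives
$D\|\wh v_{xx}\|_{L^2(Q_T)}\le\|\wh g\|$ and
$\|\wh v\|_{X_T}+\|\wh\Theta\|_{X_T}\le C\|\wh g\|$. By \eqref{small} and
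$\|\wh u_{xx}\|_{L^2(Q_T)}\le T\|\wh v_{xx}\|_{L^2(Q_T)}$ we get
$\|Z\|_{L^2(Q_T)}\le CT^{1/4}\|\wh g\|$, and therefore
\[
 \|\Phi(g)-\Phi(\wt g)\|\le\big(\tfrac12+CT^{\frac14}\big)\|g-\wt g\|.
\]
For some $T=T(M)>0$, Banach's theorem now provides a fixed point.

\emph{Nonnegativity.} Since $\gamma>0$ and $|f(\Theta)|\le C|\Theta|$, testing the
temperature equation by $-\Theta_-$, where $\Theta_-=\max\{-\Theta,0\}$, gives
$\frac d{dt}\|\Theta_-\|_2^2\le C\|v_x\|_\infty\|\Theta_-\|_2^2$. As
$\|v_x\|_\infty\in L^2((0,T))$, Gronwall's lemma shows that $\Theta\ge0$.

\emph{Extension.} Repeating the construction, we obtain a strong solution on some
$[0,\tm)$, where either $\tm=\infty$ or
$\|u\|_{W^{2,2}(\Om)}+\|v\|_{W^{1,2}(\Om)}+\|\Theta\|_{W^{1,2}(\Om)}$ is unbounded. Suppose
that \eqref{ext} fails. Then $\gamma'(\Theta)\Theta_x$ and $f'(\Theta)\Theta_x$ are bounded
in $L^2(\Om)$. Testing the equation for $v$ by $-v_{xx}$ and using \eqref{agmon} and Young's
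inequality, we find
\begin{equation}\label{H1}
\begin{split}
 \frac12\frac d{dt}\big(\|v_x\|_2^2+a\|u_{xx}\|_2^2\big)+\gamma_0\|v_{xx}\|_2^2
 &\le C(1+\|v_x\|_\infty)\|v_{xx}\|_2\\
 &\le\gamma_0\|v_{xx}\|_2^2+C(1+\|v_x\|_2^2).
\end{split}
\end{equation}
Since $\tm<\infty$ and $u=v=0$ on $\pO$, Gronwall's lemma bounds $\|u\|_{W^{2,2}(\Om)}$ and
$\|v\|_{W^{1,2}(\Om)}$ too, which is a contradiction.
\end{proof}

We fix this solution for the rest of the paper. Its total energy is constant.

\begin{lem}\label{energy}
There is $E\ge0$ such that
\[
 \frac12\|v(t)\|_2^2+\frac a2\|u_x(t)\|_2^2+\|\Theta(t)\|_1=E
 \qquad\mbox{for all }t\in[0,\tm).
\]
\end{lem}

\begin{proof}
Test the first equation in \eqref{Pv} by $v$ and the third by $1$, add, and use
$\Theta\ge0$.
\end{proof}

\section{Controlling weighted integrals of $\io v_x^2$ in terms of $\io f^2(\Theta)$}
\label{s3}
The following inequality for the heat equation is our main tool. Here and below,
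$\mu_k:=k\pi/L$, and Fourier coefficients refer to the orthonormal systems
$\sqrt{2/L}\,\sin\mu_kx$ and $\sqrt{2/L}\,\cos\mu_kx$, $k\ge1$.

\begin{lem}\label{weight}
Let $0\le s<\tau$ and $w(t):=(\tau-t)^{-3/4}$. If $z\in X_\tau$ and
$G\in L^2((0,\tau);W^{1,2}(\Om))$ satisfy $z_t=Dz_{xx}+G_x$ in $Q_\tau$ and $z=0$ on $\pO$,
then
\[
 \int_s^\tau w\|z_x\|_2^2\,dt
 \le\frac4D\,w(s)\|z(s)\|_2^2+\frac4{D^2}\int_s^\tau w\|G\|_2^2\,dt.
\]
\end{lem}

\begin{proof}
By Chebyshev's integral inequality, the mean of the product of a decreasing and an
increasing function is at most the product of their means. Hence for $\lambda>0$ and
$r<\tau$,
\begin{equation}\label{cheb}
 \int_r^\tau\lambda e^{-\lambda(t-r)}w(t)\,dt
 \le\int_r^\tau\lambda e^{-\lambda(t-r)}\,dt\cdot\frac1{\tau-r}\int_r^\tau w(t)\,dt
 \le4w(r).
\end{equation}
Let $z_k$ be the sine coefficients of $z$, and let $y_k=\mu_kz_k$ and $G_k$ be the cosine
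coefficients of $z_x$ and $G$. With $\lambda:=D\mu_k^2$ the equation reads
$y_k'=-\lambda(y_k+G_k/D)$, so that $(y_k^2)'\le-\lambda y_k^2+\lambda G_k^2/D^2$. Since
$y_k^2=\lambda z_k^2/D$, it follows that
\[
 y_k^2(t)\le\frac1D\,\lambda e^{-\lambda(t-s)}z_k^2(s)
 +\frac1{D^2}\int_s^t\lambda e^{-\lambda(t-r)}G_k^2(r)\,dr
 \qquad\mbox{for all }t\in(s,\tau).
\]
We multiply by $w(t)$ and integrate. By Fubini's theorem and \eqref{cheb},
\[
 \int_s^\tau wy_k^2\,dt\le\frac4D\,w(s)z_k^2(s)+\frac4{D^2}\int_s^\tau wG_k^2\,dt.
\]
Now sum over $k\ge1$, noting that $\sum_{k\ge1}y_k^2=\|z_x\|_2^2$ because $\io z_x=0$.
\end{proof}

The factor $4$ is small enough to absorb the variable part of the viscosity. We abbreviate
\[
 B(T):=1+\max_{t\in[0,T]}\|f(\Theta(t))\|_2^2<\infty,\qquad T\in(0,\tm).
\]
Until the end of Section \ref{s4}, constants may depend on the solution fixed above, but
not on $h$, $\tau$ or $T$.

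\begin{lem}\label{diss}
There is $C>0$ such that whenever $0<h\le\tau\le T<\tm$,
\[
 I:=\int_{\tau-h}^\tau(\tau-t)^{-\frac34}\|v_x(t)\|_2^2\,dt
 \le C\big(h^{-\frac34}+h^{\frac14}B(T)\big).
\]
\end{lem}

\begin{proof}
We have $v_t=Dv_{xx}+G_x$ with $G:=(\gamma(\Theta)-D)v_x+au_x-f(\Theta)$. By \eqref{D} and
Lemma \ref{energy},
\[
 \|G\|_2^2\le\frac{2D^2}9\|v_x\|_2^2+2\|au_x-f(\Theta)\|_2^2
 \le\frac{2D^2}9\|v_x\|_2^2+CB(T)\qquad\mbox{on }[0,T].
\]
Thus Lemma \ref{weight} with $s=\tau-h$ gives
$I\le\frac{8E}Dh^{-3/4}+\frac89I+Ch^{1/4}B(T)$. The claim follows, since
$v\in C^0([0,T];W^{1,2}(\Om))$ ensures that $I$ is finite.
\end{proof}

\section{A time-independent bound for $\Theta$ via Duhamel's formula}\label{s4}
The weight in Lemma \ref{diss} is the smoothing rate of the heat semigroup from $L^1(\Om)$
to $W^{1,2}(\Om)$. It remains to choose the length of the window.

\begin{lem}\label{bound}
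We have $\sup_{t<\tm}\|\Theta(t)\|_{W^{1,2}(\Om)}<\infty$, and hence $\tm=\infty$.
\end{lem}

\begin{proof}
The cosine coefficients of a function $\psi$ are bounded by $\sqrt{2/L}\,\|\psi\|_1$, so
the Neumann heat semigroup satisfies
\[
 \|\partial_xe^{t\Delta}\psi\|_2^2
 \le\frac2L\|\psi\|_1^2\sum_{k\ge1}\mu_k^2e^{-2\mu_k^2t}
 \le\frac2{Lt}\|\psi\|_1^2\sum_{k\ge1}e^{-\mu_k^2t}
 \le t^{-\frac32}\|\psi\|_1^2\qquad\mbox{for all }t>0.
\]
Fix $t_0\in(0,\tm)$, let $T\in(t_0,\tm)$ and write $B=B(T)$. On $[0,T]$ we have
$\|\gamma(\Theta)v_x^2-f(\Theta)v_x\|_1\le(2\gamma_0+1)\|v_x\|_2^2+B$. For
$0<h\le\tau\le T$, Duhamel's formula on $(\tau-h,\tau)$ and Lemmas \ref{energy} and
\ref{diss} therefore give
\[
 \|\Theta_x(\tau)\|_2
 \le Eh^{-\frac34}+\int_{\tau-h}^\tau(\tau-t)^{-\frac34}
     \Big((2\gamma_0+1)\|v_x\|_2^2+B\Big)dt
 \le C\big(h^{-\frac34}+h^{\frac14}B\big).
\]
If $\tau\ge t_0$, we may take $h=t_0/B$ because $B\ge1$. Since $\|\Theta_x\|_2$ is bounded
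on $[0,t_0]$ by continuity, we obtain
\begin{equation}\label{grad}
 \|\Theta_x\|_2\le CB^{\frac34}\qquad\mbox{on }[0,T].
\end{equation}
Integrating $(\Theta^{3/2})_x$ from a point where $\Theta$ equals its mean $E/L$, we infer
that
\[
 \|\Theta\|_\infty^{\frac32}\le(E/L)^{\frac32}+\tfrac32E^{\frac12}\|\Theta_x\|_2
 \le CB^{\frac34},
 \qquad\mbox{and so}\qquad
 \io\Theta^3\le E\|\Theta\|_\infty^2\le c_1B
\]
on $[0,T]$, with $c_1>0$ independent of $T$. By \eqref{hyp} there is $c_2>0$ such that
$f^2(\xi)\le\frac{\xi^3}{2c_1}+c_2$ for all $\xi\ge0$. Consequently,
\[
 B\le1+\tfrac12B+c_2L.
\]
Thus $B$ is bounded independently of $T$, and \eqref{grad}, Lemma \ref{energy} and
\eqref{ext} complete the proof.
\end{proof}

\section{Comparison of solutions. Proof of Theorem \ref{strong}}\label{s5}
One $L^2$ estimate for differences will give both uniqueness and higher regularity. For the
second purpose we allow residuals.

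\begin{lem}\label{comp}
Suppose that on some interval $[s,T]\subset[0,\infty)$ the triple
$(\wt v,\wt u,\wt\Theta)$ has the regularity and the boundary values required of
$(u_t,u,\Theta)$ in Definition \ref{def}. Assume that it solves \eqref{Pv} with
$r_1,r_2,r_3$ added to the three right-hand sides, where
$\|r_1\|_2+\|r_{2x}\|_2+\|r_3\|_2\le\rho$ for some $\rho\ge0$. Let
$(\wh v,\wh u,\wh\Theta):=(v-\wt v,u-\wt u,\Theta-\wt\Theta)$ and
\[
 y:=\|\wh v\|_2^2+a\|\wh u_x\|_2^2+\|\wh\Theta\|_2^2,\qquad
 m:=1+\|v_x\|_\infty+\|\wt v_x\|_\infty\in L^2((s,T)).
\]
Then
\begin{equation}\label{y}
 y'+\gamma_0\|\wh v_x\|_2^2\le Cm^2y+C\rho\sqrt y\qquad\mbox{a.e.~in }(s,T),
\end{equation}
where $C$ depends on the two triples only through a bound for $|\Theta|+|\wt\Theta|$.
\end{lem}

\begin{proof}
The differences satisfy
\[
 \wh v_t=\big(\gamma(\Theta)\wh v_x+a\wh u_x+F_1\big)_x-r_1,\qquad
 \wh u_{xt}=\wh v_x-r_{2x},\qquad
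 \wh\Theta_t=\wh\Theta_{xx}+F_2-r_3,
\]
where $|F_1|\le Cm|\wh\Theta|$ and $|F_2|\le Cm|\wh v_x|+Cm^2|\wh\Theta|$, because $\gamma$
and $f$ are locally Lipschitz. We test by $\wh v$, $a\wh u_x$ and $\wh\Theta$ and add. The
terms $a\io\wh u_x\wh v_x$ cancel, leaving
\[
 \tfrac12y'+\gamma_0\|\wh v_x\|_2^2
 \le Cm\|\wh v_x\|_2\|\wh\Theta\|_2+Cm^2\|\wh\Theta\|_2^2+C\rho\sqrt y.
\]
Young's inequality yields \eqref{y}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
Existence and \eqref{unif} follow from Lemmas \ref{loc} and \ref{bound}. For a second strong
solution, \eqref{y} holds with $\rho=0$ and $y(0)=0$, so that $y\equiv0$ by Gronwall's lemma.
\end{proof}

\section{Higher regularity for smooth data. Proof of Theorem \ref{main}}\label{s6}
We now assume \eqref{smooth}, fix $T>0$, and let constants depend on $T$ and the data. Two
applications of Lemma \ref{comp} control the time derivatives.

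\begin{lem}\label{lip}
The maps $v,\Theta:[0,T]\to L^2(\Om)$ are Lipschitz continuous, and $v_{xt}\in L^2(Q_T)$.
\end{lem}

\begin{proof}
By \eqref{smooth}, the time-independent triple $(u_{0t},u_0,\Theta_0)$ is admissible in
Lemma \ref{comp} on $[0,1]$, with some finite $\rho$ and with $y(0)=0$. For $\eta>0$,
\eqref{y} implies $(\sqrt{y+\eta})'\le Cm^2\sqrt{y+\eta}+C$. Applying Gronwall's lemma and
letting $\eta\searrow0$, we get
\[
 \|v(h)-u_{0t}\|_2^2+a\|u_x(h)-u_{0x}\|_2^2+\|\Theta(h)-\Theta_0\|_2^2\le Ch^2
 \qquad\mbox{for all }h\in(0,1).
\]
Next take $(\wt v,\wt u,\wt\Theta)(t):=(v,u,\Theta)(t+h)$. Then $\rho=0$, we have just shown
that $y(0)\le Ch^2$, and $\int_0^Tm^2$ is bounded independently of $h\in(0,1)$. So \eqref{y}
gives $\max_{[0,T]}y+\int_0^T\|\wh v_x\|_2^2\le Ch^2$. These bounds on difference quotients
prove the lemma.
\end{proof}

The equations convert this into spatial regularity.

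\begin{lem}\label{hoelder}
We have $u,v,\Theta\in C^{\frac32,\frac34}(\overline{Q_T})$ and
$u_{xx}\in C^{\frac12,\frac14}(\overline{Q_T})$.
\end{lem}

\begin{proof}
Write the first equation in \eqref{Pv} as
\begin{equation}\label{ode}
 \gamma(\Theta)v_{xx}+au_{xx}=F:=v_t-\gamma'(\Theta)\Theta_xv_x+f'(\Theta)\Theta_x.
\end{equation}
By Definition \ref{def} and Lemma \ref{lip}, the functions $u_{xx},v_x,\Theta_x,v_t$ and
$\Theta_t$ lie in $L^\infty((0,T);L^2(\Om))$. Hence $v_{xx}\in L^\infty((0,T);L^1(\Om))$,
so $v_x$ is bounded. Now \eqref{ode} and the temperature equation show that
$v_{xx},\Theta_{xx}\in L^\infty((0,T);L^2(\Om))$. Thus $u$, $v$ and $\Theta$ are bounded in
$W^{2,2}(\Om)\subset C^{3/2}(\bom)$ and Lipschitz continuous in time with values in
$L^2(\Om)$. The first claim follows on applying the Gagliardo--Nirenberg inequalities
\[
 \|\psi\|_\infty\le C\|\psi\|_2^{\frac34}\|\psi\|_{W^{2,2}(\Om)}^{\frac14},\qquad
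 \|\psi_x\|_\infty\le C\|\psi\|_2^{\frac14}\|\psi\|_{W^{2,2}(\Om)}^{\frac34}
\]
to their time increments.

Since $v_{xx}=(u_{xx})_t$, \eqref{ode} is a linear ODE for $u_{xx}$, whose solution is
\[
 u_{xx}(t)=e^{-b(t)}\Big(u_{0xx}+\int_0^te^{b(s)}\frac{F(s)}{\gamma(\Theta(s))}\,ds\Big),
 \qquad b(t):=\int_0^t\frac{a\,ds}{\gamma(\Theta(s))}.
\]
The space $W^{1,2}(\Om)$ is a Banach algebra, and it contains $u_{0xx}$. Moreover
$1/\gamma(\Theta)\in C^0([0,T];W^{1,2}(\Om))$, while $F\in L^2((0,T);W^{1,2}(\Om))$ by Lemma
\ref{lip}, the bounds just proved and $\gamma,f\in C^2$. Therefore
$u_{xx}\in W^{1,2}((0,T);W^{1,2}(\Om))\subset C^{\frac12,\frac14}(\overline{Q_T})$.
\end{proof}

To finish we use the linear Schauder theorem \cite[Theorems IV.5.2 and IV.5.3]{LSU} in the
following form. If $A,g\in C^{\frac12,\frac14}(\overline{Q_T})$, with $A>0$ in
$\overline{Q_T}$ and $g=0$ near $t=0$, then the problem
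\begin{equation}\label{lin}
 \vp_t=A\vp_{xx}+g,\qquad\vp(0)=0,
\end{equation}
under homogeneous Dirichlet or Neumann conditions has a solution in
$C^{2,1}(\overline{Q_T})$. This is the only solution in $X_T$: for the difference $\vp$ of
two solutions, testing by $\vp_{xx}$ gives $\vp_{xx}=0$ and hence $\vp_t=0$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\zeta\in C^\infty([0,T])$ vanish near $t=0$. By Lemma \ref{hoelder}, $\zeta v$ and
$\zeta\Theta$ solve problems of the form \eqref{lin}, with $A=\gamma(\Theta)$ and $A=1$,
respectively, and with admissible $g$. As $\zeta$ and $T$ are arbitrary,
$v,\Theta\in C^{2,1}(\bom\times(0,\infty))$. Together with Lemma \ref{hoelder}, this shows
that the solution from Theorem \ref{strong} is classical and satisfies \eqref{class} with
$\beta=\frac12$, as well as $\Theta\ge0$ and \eqref{unif}.

Any other classical solution $(\wt u,\wt\Theta)$ with $\wt\Theta\ge0$ and \eqref{class} is
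admissible in Lemma \ref{comp} on $[s,T]$ for all $0<s<T$, with $\wt v=\wt u_t$ and
$\rho=0$. Since $\wt v$, $\wt v_x$, $\wt u_x$ and $\wt\Theta$ are continuous up to $t=0$,
the constant in \eqref{y} and $\int_s^Tm^2$ remain bounded as $s\searrow0$, while
$y(s)\to0$. Gronwall's lemma gives $y\equiv0$, so the two solutions coincide.
\end{proof}

\end{document}
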